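\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{case}{Case}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Small difference sets in vector spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime. In 2015, Lee determined how small the difference set $A-A$ can be when $A$ is a subset of $(\Z/p\Z)^d$ of prescribed size. We give a short proof of his formula that assumes only the Cauchy--Davenport Theorem. The hardest part of the planar case becomes a matter of adding up linear inequalities, and one count passes from the plane to all higher dimensions.
\end{abstract}
\maketitle

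\section{Introduction}

Let $G$ be a finite abelian group. For $A,B\subseteq G$, write
\[A\pm B=\{a\pm b\mid a\in A,\ b\in B\},\]
and for $1\le r\le |G|$, put
\[\rho_G^-(r)=\min\{|A-A|\mid A\subseteq G,\ |A|=r\}.\]
In groups of prime order, this minimum is governed by a theorem of Cauchy and Davenport, which we state for differences. It is the only result that we use without proof.

\begin{theorem}[Cauchy--Davenport Theorem \cite{cauchy,davenport}]\label{cd}
If $p$ is prime and $X,Y\subseteq\Z/p\Z$ are nonempty, then $|X-Y|\ge\min\{|X|+|Y|-1,\,p\}$.
\end{theorem}

Eliahou and Kervaire \cite{ek} solved the corresponding minimization problem for $A+A$ in every abelian group. For finite $G$, their answer depends only on $r$ and $|G|$, whereas $\rho_G^-(r)$ is sensitive to the structure of $G$. Building on work of Bajnok and Matzke \cite{bm1,bm2} on signed sumsets, Lee \cite{lee} conjectured a general formula for $\rho_G^-(r)$. He proved it for elementary abelian groups, and deduced \cite[Conjecture~18]{bm2}.

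\begin{restatable}[{Lee, \cite[Theorem~5]{lee}}]{theorem}{mainthm}\label{main}
Let $p$ be prime and $G=(\Z/p\Z)^d$. For all integers $t$ and $r$ with $0\le t<d$ and $p^t<r\le p^{t+1}$, we have
\[\rho_G^-(r)=p^t\min\left\{2\left\lceil\frac{r}{p^t}\right\rceil-1,\ p\right\}.\]
\end{restatable}

This covers every $r$ with $1<r\le|G|$. Our aim is to simplify the proof in \cite{lee}, which is the only earlier proof that we know. Like Lee, we treat the plane first, by cutting it into parallel lines. There are two main simplifications.

First, Lee records for each $i$ how many of these lines contain at least $i$ points of $A$. This leads to a system of inequalities truncated at $p$, which he analyzes in an appendix using Freiman's dimension lemma and an induction with several cases and subcases. We record instead how many points lie on the $i$th richest line. The inequalities are then linear, with $p$ appearing only in the range of the indices, and it is enough to add them up.

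Second, Lee reaches higher dimensions by an induction whose step rests on a lemma about hyperplanes, proved with a random subspace of codimension two. We replace both the lemma and the induction by a count over the planes through one line.

Section~\ref{sec:outline} contains an outline and the upper bound. The lower bound is proved in Sections~\ref{sec:subspaces}, \ref{sec:plane}, and~\ref{sec:end}.

\section{An outline of the proof}\label{sec:outline}

We view $G$ as the vector space $\F_p^d$. A \emph{line} is a coset of a one-dimensional subspace. In the setting of Theorem~\ref{main}, put
\[n=\lceil r/p^t\rceil-1,\qquad m=\min\{2n+1,\,p\}.\]
Then $1\le n\le p-1$ and $np^t<r\le(n+1)p^t$, and the theorem asserts that $\rho_G^-(r)=mp^t$. There are four steps.
\begin{enumerate}
\item\label{s1} We exhibit a set with at most $mp^t$ differences.
\item\label{s2} We reduce the lower bound to the case $d=t+1$, where each line through $0$ contains at least $m$ differences.
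\item\label{s3} We prove the lower bound in the plane.
\item\label{s4} We sum the planar bound over the planes through a line that contains exactly $m$ differences.
\end{enumerate}

Step~\eqref{s1} is the usual construction by a progression of cosets.

\begin{lemma}\label{upper}
We have $\rho_G^-(r)\le mp^t$.
\end{lemma}

\begin{proof}
The set $P=\{0,1,\dots,n\}\times\F_p^t\times\{0\}^{d-t-1}$ has at least $r$ elements, and $|P-P|=mp^t$. Take any $r$ of its elements.
\end{proof}

\section{Quotients and subspaces}\label{sec:subspaces}

Step~\eqref{s2} consists of two pigeonhole arguments. Both come from \cite{lee}, and we include their proofs.

\begin{lemma}[{cf.\ \cite[Lemma~2]{lee}}]\label{quotient}
Let $A\subseteq\F_p^d$, where $d\ge t+1$, and suppose that $|A-A|\le p^{t+1}$. Then some $A'\subseteq\F_p^{t+1}$ has $|A'|=|A|$ and $|A'-A'|\le|A-A|$.
\end{lemma}

\begin{proof}
If $d>t+1$, there are more than $p^{t+1}$ lines through $0$, so one of them contains no nonzero element of $A-A$. The quotient map by this line is injective on $A$ and does not increase the number of differences. Repeat until the dimension is $t+1$.
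\end{proof}

\begin{lemma}\label{subspace}
Let $A\subseteq\F_p^{t+1}$ with $|A|>np^t$.
\begin{enumerate}
\item[(a)] Every subspace $V$ contains a set $B$ with $|B|>n|V|/p$ and $B-B\subseteq(A-A)\cap V$.
\item[(b)] Every line through $0$ contains at least $\min\{2n+1,p\}$ elements of $A-A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $A$ has density greater than $n/p$ in the whole space, hence in some coset $x+V$. Taking $B=(A-x)\cap V$ proves (a). If $V$ is a line, then $|B|\ge n+1$, and (b) follows from Theorem~\ref{cd}.
\end{proof}

\section{The planar case}\label{sec:plane}

This section carries out step~\eqref{s3}.

\begin{lemma}\label{plane}
Let $n\ge1$ be an integer with $2n+1\le p$. If $A\subseteq\F_p^2$ and $|A|>np$, then $|A-A|\ge(2n+1)p$.
\end{lemma}

\begin{proof}
Discarding points, we may assume that $A$ has $r=np+1$ elements. Put $D=A-A$ and $h=(p+1)/2$.

If some line contains at least $h$ points of $A$, then by Theorem~\ref{cd} the parallel line through $0$ lies in $D$. Each of the other $p$ lines through $0$ contains at least $2n$ nonzero elements of $D$ by Lemma~\ref{subspace}(b), so $|D|\ge p+2np$. We may therefore assume that every line contains fewer than $h$ points of $A$.

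Consider the $p$ lines in any one direction. Let $a_1\ge\dots\ge a_k\ge1$ be the sizes of their nonempty intersections with $A$, and let $b_1\ge\dots\ge b_p\ge0$ be the sizes of their intersections with $D$. Then
\begin{equation}\label{key}
b_{i+j-1}\ge a_i+a_j-1\qquad(1\le i,j\le k,\quad i+j-1\le p).
\end{equation}
Indeed, the $p$ lines form a quotient group of order $p$. By Theorem~\ref{cd} in this group, at least $i+j-1$ of them have the form $\ell-\ell'$, where $|A\cap\ell|\ge a_i$ and $|A\cap\ell'|\ge a_j$. Each such line contains the subset $(A\cap\ell)-(A\cap\ell')$ of $D$. Since $a_i+a_j-1<p$, this subset has at least $a_i+a_j-1$ elements, again by Theorem~\ref{cd}. This proves \eqref{key}.

Let $s=\min\{k,\,p+1-k\}$. Adding \eqref{key} over the pairs
\[(1,1),(1,2),\dots,(1,k),(2,k),\dots,(s,k),\]
which have distinct values of $i+j-1$, gives
\begin{align}
|D|&\ge\sum_{j=1}^k(a_1+a_j-1)+\sum_{i=2}^s(a_i+a_k-1)\notag\\
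&=np+(a_1+\dots+a_s)+(k-1)(a_1-1)+(s-1)(a_k-1).\label{hook}
\end{align}
We now choose the direction. At least one of the following cases occurs.

\begin{case}[some direction has $a_1\ge n+2$ and $k\ge h$]\label{wide}
Here $s=p+1-k$. We claim that $a_1+\dots+a_s\ge(n+1)s$. This is clear if $a_s\ge n+1$. Otherwise the last $k-s$ of the $a_i$ are at most $n$, so
\[a_1+\dots+a_s\ge np+1-n(k-s)=ns+n(s-1)+1\ge(n+1)s.\]
Now \eqref{hook} gives
\[|D|\ge np+(n+1)s+(k-1)(n+1)=(2n+1)p.\]
\end{case}

\begin{case}[some direction has $a_1\ge n+2$ and $k<h$]\label{narrow}
Here $s=k$, and $k\ge2$ because $r>p$. Put $u=a_1+a_k\ge4$. Then \eqref{hook} reads
\[|D|\ge2r-1+(k-1)(u-2).\]
Adding \eqref{key} over the pairs $(1,1),(1,2),(2,2),(2,3),\dots,(k,k)$ instead gives
\[|D|\ge4r-u-(2k-1).\]
The sum of these two bounds is $2|D|\ge6(r-1)+(k-2)(u-4)$. Hence $|D|\ge3np\ge(2n+1)p$.
\end{case}

\begin{case}[every direction has $a_1\le n+1$]\label{flat}
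Call a line \emph{full} if it contains $n+1$ points of $A$. The $p+1$ lines through a point of $A$ cover the other $np$ points. A full line covers $n$ of them and any other line covers at most $n-1$, so at least $np-(n-1)(p+1)=p+1-n$ of these lines are full. The total number of full lines is therefore at least
\[\frac{(np+1)(p+1-n)}{n+1}>p\cdot\frac{n(p+1-n)}{n+1}\ge\frac{p^2}{2},\]
where the last inequality rearranges to $(n-1)(p-2n)\ge0$. Thus one of the $p+1$ directions has more than $(p-1)/2$ full lines, that is, $a_h=n+1$. In this direction, \eqref{key} with $i=j=h$ gives $b_p\ge2n+1$, so $|D|\ge(2n+1)p$.\qedhere
\end{case}
\end{proof}

\begin{remark}
The treatment of a line with at least $h$ points is Lee's, and Case~\ref{flat} is a variant of his count of pairs \cite[Section~6]{lee}. Inequality \eqref{key} is his truncated inequality rewritten for the conjugate partitions. Its analogue in the real plane is a standard consequence of compression; see Grynkiewicz and Serra \cite[Section~2]{gs}. Cases~\ref{wide} and~\ref{narrow} take the place of \cite[Lemma~4 and Appendix~A]{lee}. The bound $3r-3$, obtained directly in Case~\ref{narrow}, is that of Freiman's dimension lemma \cite{freiman} in the plane.
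\end{remark}

\section{From the plane to the general case}\label{sec:end}

Only step~\eqref{s4} is left. We recall the statement to be proved.

\mainthm*

\begin{proof}
In view of Lemma~\ref{upper}, we must rule out a set $A\subseteq G$ with $|A|=r>np^t$ whose difference set $D=A-A$ has $|D|<mp^t$. By Lemma~\ref{quotient}, we may take $d=t+1$. By Lemma~\ref{subspace}(b), every line through $0$ then contains at least $m$ elements of $D$. If $m=p$, this forces $D=G$, which is impossible. So $m=2n+1<p$.

There are at least $p^t$ lines through $0$, so one of them, say $\ell$, contains fewer than $m$ nonzero elements of $D$. Hence $|D\cap\ell|=m$. There are $(p^t-1)/(p-1)$ two-dimensional subspaces $V\supset\ell$, and any two of them meet exactly in $\ell$. Each satisfies $|D\cap V|\ge mp$, by Lemma~\ref{subspace}(a) and Lemma~\ref{plane}. Therefore
\[|D|\ge m+\frac{p^t-1}{p-1}\,(mp-m)=mp^t,\]
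a contradiction.
\end{proof}

\end{document}
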